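\documentclass[10pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\advance\textwidth 1in \advance\oddsidemargin -0.5in \advance\evensidemargin -0.5in
\def\ep{\epsilon} \def\pa{\partial} \def\C{\mathbb C}
\newtheorem{The}{Theorem}
\newtheorem{prop}{Proposition}

\begin{document}
\title{\bf An Integrability Test for Discrete Equations via Generalized Symmetries of Arbitrary Order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a multilinear equation on the square with one generalized symmetry, of any order and possibly
non-autonomous, confines its singularities on a strip of three columns. This condition does not involve the
order. We use it to find all autonomous multilinear equations which are invariant under the exchange of the
lattice directions and have a generalized symmetry. In this class, which has twelve coefficients, order three
always suffices and is sometimes needed.
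\end{abstract}

\maketitle

\section{Introduction}\label{s1}

Generalized symmetries are a standard tool for recognizing integrable equations. For Partial Difference
Equations ($P\Delta E$) on the square,
\begin{equation}\label{Q}
Q(a,b,c,d)=0,\qquad (a,b,c,d)=(u_{n,m},\,u_{n+1,m},\,u_{n+1,m+1},\,u_{n,m+1}),
\end{equation}
the method was developed by Levi and Yamilov \cite{ly09,ly10,ly11}. Their integrability conditions are
functional equations which change with the order of the symmetry, and the test is carried out for autonomous
five-point symmetries. In \cite{ly10} it is applied to a family coming from multiple scale analysis,
\begin{equation}\label{LY}
(ac+\alpha)(b+d)+(2bd+\beta)(a+c)+\delta=0 ,
\end{equation}
and selects two cases. As the authors point out, an equation which fails the test may still have a symmetry
on more points.

Here we remove the restriction on the symmetry and enlarge the class of equations. In Section \ref{s2} we
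derive one necessary condition which serves for all orders and all multilinear equations (Theorem \ref{t1}).
In Section \ref{s3} we solve it for all equations which, like (\ref{LY}), are invariant under
$n\leftrightarrow m$, and show that for them it is also sufficient (Theorem \ref{t2}). One of the resulting
equations has no generalized symmetry of order less than three (Theorem \ref{t3}). At the end we return to
eq.~(\ref{LY}).

\subsection{Earlier classifications of multilinear equations}

Adler, Bobenko and Suris classified equations consistent around a cube \cite{abs,abs1}. Their three-point
symmetries, and those of the wider Klein symmetric class, are given in \cite{ttx,x09}. Garifullin and Yamilov
\cite{gy12} found the equations with $Q_{bc}=0$ which have five-point symmetries and no first integrals of low
order. Five points are however not enough. Adler's discrete Tzitzeica equation \cite{adler} and equations
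found in \cite{gy12,mx,shl} need symmetries of order two. Conditions adapted to higher orders were derived in
\cite{ggh,mx}, and equations compatible with known lattices of order two were listed in \cite{ggy}.

In each of these symmetry classifications the order is bounded in advance. This is a real restriction: in the
series of \cite{gy19} the lowest order of an autonomous symmetry is arbitrarily high.

The condition we obtain is a form of singularity confinement \cite{grp}, close to the factorization
requirement of Hietarinta and Viallet \cite{hv}. In those works it is postulated as a sign of integrability.
Here it is deduced from the existence of a symmetry.

\section{Construction of the Integrability Condition}\label{s2}

Let $Q$ be an irreducible polynomial with constant complex coefficients, of degree one in each of its four
arguments. Letter subscripts on $Q$ denote derivatives. A solution is \emph{regular} if $Q_aQ_bQ_cQ_d\ne0$ on
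every square. The regular solutions on a finite rectangle form an irreducible variety $V$. The values on any
one row and any one column are birational coordinates on $V$.

A \emph{symmetry} $\dot u_{n,m}=g_{n,m}$ is a family of functions, analytic near a regular solution, such that
on solutions
\begin{equation}\label{lin}
Q_a\,g_{n,m}+Q_b\,g_{n+1,m}+Q_c\,g_{n+1,m+1}+Q_d\,g_{n,m+1}=0 .
\end{equation}
Here $g_{n,m}$ depends on $u_{n+i,m}$ and $u_{n,m+j}$ with $|i|,|j|\le L$, for some fixed $L$, and in an
arbitrary way on $n,m$. The symmetry is \emph{generalized} if some $g_{n,m}$ is not a function of $u_{n,m}$
alone. Its \emph{right order} $N$ is the largest $i$ which actually occurs.

Consider three adjacent columns
\[
s_m=u_{-1,m},\qquad x_m=u_{0,m},\qquad y_m=u_{1,m}.
\]
Let the $s_m$ be independent indeterminates, and let $\mathbb K$ be the algebraic closure of the field they
generate. The $x_m$ are M\"obius functions of one another over $\mathbb K$. Choosing a value in
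$\mathbb P^1(\mathbb K)$ for one of them gives a value $\bar x_m$ to each. Let $\ep$ be a local parameter at
the chosen point. We call the row $m$ \emph{free} if $\bar x_m$ is finite and transcendental over $\C(s_m)$.

Each $y_{m'}$ is a M\"obius function of $y_m$ with coefficients depending on $\ep$. We scale the matrix of
such a map so that it is finite and nonzero at $\ep=0$, and call the order of vanishing of its determinant the
\emph{defect}. A map of positive defect is \emph{degenerate}: at $\ep=0$ it sends all points but one, its
\emph{kernel}, to a single point, its \emph{image}. Our integrability condition is:
\begin{quote}
{\bf (C)} For every choice of the point and any two free rows $m<m'$, the map $y_m\mapsto y_{m'}$ is
nondegenerate.
\end{quote}

A locally analytic symmetry need not be defined near a singularity. The following Proposition overcomes this
difficulty. Its proof uses the characteristic vector fields of \cite{ggh} and the usual sweeping argument from
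the Chow--Rashevskii theorem.

\begin{prop}\label{p1}
Let $B$ be an invertible matrix of rational functions on $V$. Suppose that $e_M=Be_0$ on an open set, where
$e_0$ and $e_M$ are analytic vector functions of the rows $0$ and $M$ respectively, and the first component of
$e_0$ is not zero. Then there are algebraic vector functions with the same properties.
\end{prop}

\begin{proof}
For $m=0,M$ take as coordinates the row $m$ and one column. Let $\mathcal X_m$ be the set of coordinate vector
fields of the entries of this column outside the row $m$. The requirements on $e=e_0$ are
\begin{equation}\label{sys}
Xe=0\quad(X\in\mathcal X_0),\qquad B^{-1}XBe=0\quad(X\in\mathcal X_M).
\end{equation}
Let $\mathcal M$ be the span over $\C(V)$ of these operators and their iterated commutators. Each element is a
vector field plus a matrix. The vector fields form an involutive distribution $\mathcal D$. The elements which
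are pure matrices form an ideal $\mathcal M_0$. Near a generic point $p$ their common kernel $E$ is a
subbundle containing $e$, and $\mathcal M$ induces on $E$ a flat connection along $\mathcal D$. Take an
algebraic transversal $T$ to $\mathcal D$ at $p$, and an algebraic section of $E|_T$ equal to $e(p)$ at $p$.
By the Frobenius theorem it extends to a local solution $\tilde e$ of (\ref{sys}).

Suppose $\tilde e$ is algebraic on an algebraic germ $T'$ whose tangent spaces, together with $\mathcal D$,
span those of $V$. If $\dim T'<\dim V$, some $X\in\mathcal X_0\cup\mathcal X_M$ is not tangent to $T'$ at some
point, since otherwise $\mathcal D$ would be tangent to $T'$. The flow of $X$ is a translation in a birational
chart, and along it $\tilde e$ or $B\tilde e$ is constant. So $\tilde e$ is algebraic on the germ swept out by
this flow, which has one more dimension. By induction $\tilde e$ is algebraic on an open set.
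\end{proof}

\begin{The}\label{t1}
If eq.~(\ref{Q}) has a symmetry of right order $N\ge1$, then it satisfies condition (C).
\end{The}

\begin{proof}
\emph{Step 1: a linear relation between rows.} After a translation we may assume that $G_m=g_{1-N,m}$ depends
on $y_m$ for some $m$. Put $H_m=g_{-N,m}$. Call a function \emph{left} if it depends only on the columns
$n\le-1$. Then $g_{-N-1,m}$ is left, and $H_m$ does not depend on $y_m$. For $m<m'$, eq.~(\ref{lin}) gives
\begin{equation}\label{GH}
H_{m'}=\phi H_m+\chi,\qquad G_{m'}=J\,(G_m+PH_m+R),
\end{equation}
with $\phi,\chi$ left. The functions $\phi\ne0$, $J\neq0$ and $P$ are rational and involve only the rows from
$m$ to $m'$.

If $N\ge2$, then $J,P,R$ are left. If $N=1$, then $J=\pa x_{m'}/\pa x_m$, and $P,R$ are polynomials in $x_m$
of degree at most two with left coefficients. Indeed, after $c$ is eliminated, $Q_a/Q_b$ and $Q_d/Q_b$ are
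polynomials in $b$ of degree at most two, and M\"obius maps preserve quadratic vector fields. Put $k=1$ if
$N\ge2$, and $k=3$ if $N=1$.

Freeze the left variables and regard $y_m$ as a function of $x_m$, with total derivative $D_m$. Let
$E_m=D_m^kG_m$. It is a polynomial in $y_m',\dots,y_m^{(k)}$ of weight at most $k$, where $y^{(i)}$ has weight
$i$. The coefficient of $y_m^{(k)}$ is $r_m=\pa G_m/\pa y_m$. From (\ref{GH}),
\begin{equation}\label{E}
E_{m'}=\lambda\Big(E_m+\sum_{i=1}^k\binom ki\,\pa_{x_m}^{k-i}P\;\pa_{x_m}^iH_m\Big)
\end{equation}
with a rational $\lambda\ne0$. For $N=1$ we have used Bol's identity $D_{m'}^3J=J^{-2}D_m^3$, valid for
M\"obius changes of variable.

Let $e_m$ be the vector formed by $r_m$, the other coefficients of $E_m$, and the $\pa_{x_m}^iH_m$,
$1\le i\le k$. The change $(x_m,y_m)\to(x_{m'},y_{m'})$ preserves polynomials of weight at most $k$. Hence
(\ref{GH}) and (\ref{E}) give $e_{m'}=Be_m$, with $B$ invertible and rational in the rows from $m$ to $m'$.
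In particular $r_{m'}$ is a nonzero multiple of $r_m$, which is the first condition of \cite{ly09,ly10}, and
no $r_m$ is zero.

The vector $e_m$ involves only the rows $m-L,\dots,m+L$. Expressing it through $e_{m+L}$ and through
$e_{m-L}$, we see that it depends only on the row $m$.

\emph{Step 2: a generic curve through the singularity.} Let the two free rows be $0$ and $M$. By Proposition
\ref{p1} we may take $e_0$ and $e_M$ algebraic, keeping (\ref{E}) as a relation between their components. Let
$\Lambda$ be the algebraic closure of the field of left rational functions, and let
$\Lambda_m\subset\Lambda$ be generated by the left variables of the row $m$. For $m=0,M$, the value
$\bar x_m$ is transcendental over $\Lambda_m$, because the $u_{n,m}$ with $n\le-2$ are independent over
$\mathbb K$.

Take $\ep=x_0-\bar x_0$. Every nonzero element of $\Lambda_0(x_0,y_0)$ is finite and nonzero at $\ep=0$. This
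applies to the coefficients and discriminants of the minimal polynomials of the components of $e_0$. So these
components are power series in $\ep$, with coefficients algebraic over $\Lambda(y_0)$, and $r_0\neq0$ at
$\ep=0$.

By (\ref{E}), $E_M=0$ is therefore an ordinary differential equation of order $k$ for $y_0(\ep)$ which is
regular at $\ep=0$. Take its formal solution whose $k$ initial values $\eta_0,\dots,\eta_{k-1}$ are
algebraically independent over $\Lambda$. It defines $y_M$ as a series in $x_M-\bar x_M$. Replacing $y_M$ by
$1/y_M$ if necessary, we may assume that this is a power series.

\emph{Step 3: transcendence degrees.} Let $\mathcal R=\Lambda_M[x_M,y_M,y_M',y_M'',\dots]$. The coefficients
of $E_M$ are algebraic over $\Lambda_M(x_M,y_M)$. Hence $\mathcal R$ is algebraic over
$\Lambda_M[x_M,y_M,\dots,y_M^{(k-1)}]$, and its transcendence degree over $\Lambda_M$ is at most $k+1$.

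Evaluate at $x_M=\bar x_M$. The values $\bar y_M^{(i)}$, together with $\Lambda$, determine the series
$y_0(\ep)$ rationally. So they generate an extension of $\Lambda$ of transcendence degree at least $k$. Adding
$\bar x_M$, we see that the image of $\mathcal R$ has transcendence degree at least $k+1$ over $\Lambda_M$.

A homomorphism of domains which preserves a finite transcendence degree is injective. Thus all
$\bar y_M^{(i)}$ are algebraic over $\Lambda(\bar y_M,\dots,\bar y_M^{(k-1)})$, and these $k$ values must be
independent over $\Lambda$. In particular $\bar y_M\notin\Lambda$. A degenerate map $y_0\mapsto y_M$ would
send $\eta_0$ to a point of $\mathbb P^1(\Lambda)$, so the map is nondegenerate.
\end{proof}

\section{Application of the test: the symmetric equations}\label{s3}

From now on $Q$ is invariant under $n\leftrightarrow m$, that is, symmetric in $b,d$:
\begin{equation}\label{S}
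Q=Q_0(a,c)+Q_1(a,c)\,(b+d)+Q_2(a,c)\,bd .
\end{equation}
This class has twelve coefficients. It is preserved by M\"obius changes of $u$ and by the \emph{reversal}
$(n,m)\to(-n,-m)$, which exchanges $a$ and $c$.

\begin{The}\label{t2}
For an equation of the class (\ref{S}) the following are equivalent:
\begin{enumerate}
\item it has a generalized symmetry;
\item it or its reversal satisfies condition (C);
\item up to a M\"obius change of $u$ and the reversal, it belongs to the list below;
\item it has a generalized symmetry with $L\le3$.
\end{enumerate}
\end{The}
\begin{align*}
&\text{(L)}&&\text{linear equations, and } a^{\pm1}c=\lambda\,(bd)^{\pm1}\text{ with independent signs},\\
&\text{(K)}&&\text{equations with } j(a)j(d)\,Q(b,\tau a,\tau d,c)=\kappa\,Q(a,b,c,d),\\
&\text{(S1)}&&ac+bd=\lambda\,a(b+d),\\
&\text{(S2)}&&a+c=1/b+1/d,\\
&\text{(S3)}&&ac=\mu(b)\mu(d),\qquad \mu\text{ a M\"obius involution},\\
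&\text{(S4)}&&c=a\,\mu_\omega(bd),\\
&\text{(S5)}&&c=a\,\mu_\omega(b)\mu_\omega(d),\\
&\text{(S6)}&&ac\,\big(bd-\sigma(b+d)\big)+a+c=\sigma,\\
&\text{(S7)}&&abcd+a+\zeta c=0,\qquad \zeta^3=1,\\
&\text{(S8)}&&ac\,(b+d)+1=0,\\
&\text{(S9)}&&(a-1)(b-1)(d-1)\,c=a,\\
&\text{(S10)}&&abcd+c\,(1+b)(1+d)+1=0.
\end{align*}
Here $\lambda\neq0$, $\kappa\ne0$ and $\sigma$ are constants, $\tau$ is a M\"obius map with determinant one and
denominator $j$, and
\[
\mu_\omega(u)=\omega\,\frac{1+\omega^2u}{1+u},\qquad \omega^8=1,\quad\omega^2\ne1 .
\]

The point of the Theorem is that the list is complete. The families overlap slightly, and most are known.
Family (K) is a twisted form of the equations of \cite{ttx,x09}. Eq.~(S1) appears in \cite{hv,gy12}, and (S2),
(S3) are discrete KdV, sine-Gordon and Liouville equations. Eq.~(S6) is Adler's \cite{adler}, (S7) and (S8)
are forms of the equation of \cite{mx}, and a form of (S9) occurs in \cite{shl}. We know no earlier source for
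(S4) and (S5) with $\omega^4=-1$. For (S10) see Section \ref{s34}.

The implication (1)$\Rightarrow$(2) is Theorem \ref{t1}, since the exchange $n\leftrightarrow m$ and the
reversal let us assume $N\ge1$. The implication (4)$\Rightarrow$(1) is trivial. We prove (2)$\Rightarrow$(3) in
Sections \ref{s31} and \ref{s32}, and (3)$\Rightarrow$(4) in Sections \ref{s33} and \ref{s34}.

We call the map $y_m\mapsto y_{m+1}$ the \emph{step} $m$; in it $a=x_m$ and $d=x_{m+1}$. We start in a free
row with an indeterminate $y$, and write $\bar y_m$ for the limits at $\ep=0$. Multiplying matrices shows that
in a composition of two maps the defects add, unless both maps are degenerate and the image of the first is
the kernel of the second. In all cases the defect of the composition is at least the difference of the two
defects.

The \emph{rank} of $Q$ is the dimension of the span $W$ of $Q_0,Q_1,Q_2$. As $Q$ is irreducible, it is two or
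three.

\subsection{Equations of rank three}\label{s31}

We use the biquadratics of \cite{abs,abs1},
\[
h(a,b)=Q_cQ_d-QQ_{cd},\qquad \hat h(d,c)=Q_aQ_b-QQ_{ab}.
\]
By the symmetry in $b,d$, the map $b\mapsto c$ degenerates when $h(a,d)=0$, and the map $a\mapsto d$
degenerates when $\hat h(b,c)=0$.

\begin{prop}\label{p2}
Under condition (C), every irreducible factor of $h$ which involves both variables divides $\hat h$.
\end{prop}

\begin{proof}
Let $Z$ be the curve of such a factor, and suppose $\hat h\ne0$ on $Z$. A generic point $(b,c)\in Z$ defines a
nondegenerate map $a\mapsto d$. If this map were constant along $Z$, then $Q$ would be a sum of two products
$\ell(a,d)\ell'(b,c)$, since up to a factor at most one bilinear form vanishes on $Z$. Then $h$ would be a
product of functions of one variable, which it is not.

Now take $(\bar x_0,\bar x_1)$ generic on $Z$ and $s_0$ independent of it. Then $s_0,s_1$ are independent,
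$\bar x_0$ is algebraic over them, and the rows $0$ and $1$ are free. The matrix of the step $0$ is singular on
$Z$, and it is nonzero because $Q$ is irreducible. This contradicts (C).
\end{proof}

In rank three, $W$ is a hyperplane in the space of bilinear forms. Either it consists of the forms symmetric
in $a$ and $\tau^{-1}c$ for some M\"obius map $\tau$, or it consists of the forms vanishing at one point.

\medskip\noindent{\bf The first case.} Up to a denominator, $Q=F(a,\tau^{-1}c;b,d)$, where $F$ is symmetric
in each pair. Its matrix $M$ in the bases of elementary symmetric functions is nondegenerate. By the
Cauchy--Binet formula,
\[
h(x,y)\propto(x^2,-x,1)\,\mathrm{cof}M\,(y^2,-y,1)^T,
\]
and, up to a denominator, $\hat h(x,y)\propto h(\tau^{-1}y,x)$. As $\mathrm{cof}M$ has rank three, $h$ has no
factor in one variable. So $h$ and $\hat h$ are both irreducible, both products of two distinct bilinear
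factors, or both squares. By Proposition \ref{p2} they are proportional.

A nondegenerate matrix is determined up to a factor by its cofactor matrix. Hence, up to denominators,
\begin{equation}\label{FF}
F(a,\gamma;b,d)\propto F(\tau^{-1}b,\tau^{-1}d;a,\gamma).
\end{equation}
This is (K).

\medskip\noindent{\bf The second case.} The equation is $S_0+\alpha(a)S_1+\gamma(c)S_2=0$, with M\"obius maps
$\alpha,\gamma$ and a basis $S_i(b,d)$ of the symmetric bilinear forms. Eliminating $b$ from
$S_2=S_0+\alpha S_1=0$, we see that $h$ has exactly one factor in two variables. Its curve is a graph
$a=\varphi(d)$, where $\varphi$ has degree two if $S_2$ is irreducible and degree one otherwise. In the same
way $\hat h$ gives a graph $c=\hat\varphi(b)$, governed by $S_1$.

By Proposition \ref{p2}, $\hat\varphi=\varphi^{-1}$. So this is a M\"obius map $\tau$, and $S_1,S_2$ are
reducible. We can normalize $S_1=bd$, $S_2=1$, $S_0=b+d$. The two curves are $1+\alpha(a)d=0$ and
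$b+\gamma(c)=0$, and the equation becomes
\[
\tau^{-1}c=\Big(1-\frac d{\tau a}\Big)b+d .
\]
Take $\bar x_0=0$. Then $\bar x_1=\tau s_1$ and $\bar x_2=\tau\bar x_1$. The row $2$ is free, and the step $1$
is degenerate with kernel $\infty$. So (C) requires $\bar y_1=\infty$.

If $\tau\infty\ne0$, the row $-1$ is free and the step $-1$ is nondegenerate. So the step $0$ is degenerate,
which means $\tau0=0$, and $\bar y_1=\tau\infty=\infty$. Thus $\tau u=\lambda u$, and we get (S1).

If $\tau\infty=0$, then $\bar x_{-1}=\infty$ and the row $-2$ is free. We find $\bar y_{-1}=0$. Next
$\bar y_0=\tau0$, as $x_0/\tau x_{-1}$ stays finite, and then $\bar y_1=\tau^20$. So $\tau^20=\infty$.
Rescaling $u$ so that $\tau0=-1$, we have $\tau u=-1/(1+u)$, and we get (S10).

\subsection{Equations of rank two}\label{s32}

Now the equation equates a ratio of bilinear forms in $a,c$ to a ratio of symmetric bilinear forms in $b,d$.
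Each pencil has two base points, distinct or infinitely near. Normalizing them, we obtain
\[
X(a,c)=\mu\big(Y(b,d)\big),\qquad X=\alpha(a)\gamma(c)\ \text{ or }\ \alpha(a)+\gamma(c),\qquad
Y=bd\ \text{ or }\ b+d,
\]
with M\"obius maps $\alpha,\gamma,\mu$. The \emph{special} values are $0,\infty$ for a product and $\infty$
for a sum.

A step contains two factors which may degenerate. The factor $b\mapsto Y$ degenerates when $d$ is special; its
kernel is $b=1/d$ for a product and $b=\infty$ for a sum. The factor $X\mapsto\gamma$ degenerates when
$\alpha(a)$ is special; its kernel is $X=\alpha(a)$. The defect is one for a product and two for a sum.

Let $\bar x_m=v$ be a constant. If $v$ and $\mu(v)$ are special, then $\bar x_{m+1}=\gamma^{-1}\mu(v)$ is
constant too. Otherwise $\bar x_{m+1}$ depends on $s_m$, and the row $m+1$ is free. The same alternative holds
downwards. So the constants form \emph{blocks}, and a finite block lies between two free rows. We place its
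first entry in the row $0$.

For an \emph{isolated} constant $v$, that is, a block of length one, condition (C) gives two rules.
\begin{itemize}
\item[(R1)] $v$ is special if and only if $\alpha(v)$ is. In that case $X$ and $Y$ are both products or both
sums.
\item[(R2)] Let $v$ be special, and define the M\"obius map $\rho$ by $X(s,\rho s)=\mu(v)$. Then $\gamma(v)$
is special, $\mu^{-1}\alpha(v)$ is not special, and
\[
Y(s,s')=\mu^{-1}\gamma(v)\quad\Longrightarrow\quad Y(\rho s,\rho s')=\mu^{-1}\alpha(v).
\]
\end{itemize}
Rule (R1) says that the two defects are equal. For (R2), note that $\bar y_0=\rho\bar x_{-1}$ and
$\bar x_1=\rho s_0$ are not constant. The kernel condition $Y(\bar y_0,\bar x_1)=\mu^{-1}\alpha(v)$ then makes
$\bar x_{-1}$ a function of $s_0$ alone. Since $X(s_{-1},v)=\mu(Y(\bar x_{-1},s_0))$, the value $\gamma(v)$
must be special.

\medskip\noindent{\bf Case 0: $\mu$ sends no special value to a special value.} All constants are isolated.
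By the two rules, $X$ and $Y$ are of the same kind, and $\alpha,\gamma$ permute the special values. Changing
$\mu$ and normalizing $u$, we have three possibilities.

If $ac=\mu(bd)$, rule (R2) at $v=0$ gives $\mu(0)=\pm\mu^{-1}(0)$. So
\begin{equation}\label{sg}
Q=\kappa_3\,abcd+\kappa_1(ac\pm bd)+\kappa_0 ,
\end{equation}
which is (K) with $\tau u=\pm u$.

If $c=a\mu(bd)$ with $\mu(u)=(A+Bu)/(1+u)$, rule (R2) at $0$ and $\infty$ gives $A^3=B$ and $B^3=A$. As
$A\ne B$, this is (S4).

If $c+\theta a=\kappa+1/(b+d)$, put $x_0=1/\ep$. Up to $O(\ep^2)$ we have $x_{-1}=-s_0+\ep$ and
$y_0+x_1=2\kappa+(2-\theta)\ep$. Since $y_1=\kappa-\theta/\ep+1/(y_0+x_1)$ must be finite, $\kappa=0$ and
$\theta(2-\theta)=1$. So $(a+c)(b+d)=1$, which is (K) with $\tau=\mathrm{id}$.

\medskip
In the remaining cases we may assume $\mu(\infty)=\infty$, inverting $u$ or $\alpha,\gamma$ if necessary. There
are five normal forms. In the first four put $p=\gamma^{-1}(\infty)$. The only constants which are not isolated
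are then $\infty$ and $p$. If $p\neq\infty$ they form the block $(\infty,p)$; we then take $x_0=1/\ep$ and have
$\bar y_0=p$.

\medskip\noindent{\bf Case 1: $\alpha\gamma=bd-1$.} Suppose $p=0$. By (R1), $\alpha$ permutes $0,\infty$. The
first two degenerate factors give defect two and $X=-1$. The third raises the defect to three, and the last
cannot cancel it. So $p\neq0$, and $0$ is isolated.

By (R2), $\alpha(0)=\gamma(0)=0$ and $\rho(s)\rho(1/s)=1$. Also $\rho(0)=p$, so $\rho(\infty)=1/p$. By (R1),
the pole of $\alpha$ is $p$ or $\infty$. If it is $\infty$, then $\rho(\infty)=0$ and $p=\infty$. So in any
case $\alpha\propto\gamma$.

If $p=\infty$, then $\lambda ac=bd-1$, and the condition on $\rho$ is $\lambda^2=1$. This has the form
(\ref{sg}). If $p$ is finite, $\rho(\infty)=1/p$ gives
\[
(p^2-1)\,ac=(a-p)(c-p)(bd-1).
\]
The change $u\to p(1-u/\sigma)$ with $\sigma^3=p^2/(p^2-1)$ turns this into (S6).

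\medskip\noindent{\bf Case 2: $\alpha+\gamma=bd$.} By (R1), $0$ is not isolated, so $p=0$, and the pole of
$\alpha$ is $0$ or $\infty$. The first two degenerate factors give defect two and $X=0$. A pole at $\infty$
would raise the defect to four. So after rescaling $1/c=\kappa-\zeta/a-bd$. Then
\[
1/x_1=-s_1/\ep+O(1),\qquad 1/x_2=\kappa-\zeta/s_1+O(\ep),\qquad 1/y_1=\kappa-\zeta\ep+O(\ep^2).
\]
Since $1/y_2=\kappa-\zeta/x_1-y_1x_2$ must be finite, $\kappa=0$ and $\zeta^3=1$. This is (S7).

\medskip\noindent{\bf Case 3: $\alpha\gamma=b+d$.} By (R1), $p$ is finite and $\alpha$ is special at $\infty$
and at $p$. The first defect is two, and each of the two later factors must lower it. For the first of them
this means $2p=\alpha(\infty)$, so $p=\alpha(\infty)=0$. After rescaling $\kappa-1/c=a(b+d)$. We find
\[
\bar x_{-1}=\kappa/s_{-1}-s_0,\qquad \kappa-1/\bar y_1=-1/s_0-1/\bar x_{-1}.
\]
The last kernel is $\bar y_1=\infty$. This forces $\kappa=0$, which is (S8).

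\medskip\noindent{\bf Case 4: $\alpha+\gamma=b+d$.} By (R1), the pole of $\alpha$ is $\infty$ or $p$. If
$p=\infty$, the equation is linear. Otherwise we shift $p$ to $0$. A pole at $\infty$ would give defect four,
so $1/c=b+d-\kappa-\lambda/a$. Then
\[
x_1,\,y_0=\ep+O(\ep^2),\qquad 1/y_1=-\kappa+(2-\lambda)\ep+O(\ep^2).
\]
Since $1/y_2=y_1+x_2-\kappa-\lambda/x_1$ must be finite, $\kappa=0$ and $\lambda=1$. Inverting $u$ gives (S2).

\medskip\noindent{\bf Case 5: $\alpha\gamma=bd$.} Taking $\gamma(u)$ as the new variable, we write the equation
as
\[
\alpha(a)\,c=\beta(b)\beta(d).
\]
Put $\Sigma=\{0,\infty\}$ and $\Sigma'=\beta^{-1}\Sigma$. In a block, $q\in\Sigma'$ is followed by $\beta q$.
The kernel of every degenerate step lies in $\Sigma'$. By (R1), $\alpha^{-1}\Sigma\subset\Sigma\cup\Sigma'$.
So if $\Sigma'=\Sigma$ we get (L).

Consider a block $(q,\beta q)$ of length two. Here $\bar y_0=\beta q\notin\Sigma'$. If the step $0$ were
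degenerate, the defect would become two, and the step $1$ could not cancel it. So (C) gives
\begin{equation}\label{blk}
\alpha(q)\notin\Sigma,\qquad \beta(\bar y_1)=\alpha(\beta q)\in\Sigma,\qquad\text{where }\
\bar y_1=\big(\beta(\beta q)\big)^2/\alpha(q).
\end{equation}

Let $\Sigma$ and $\Sigma'$ be disjoint. There are two such blocks, so $\alpha=a^{\pm1}$ after a constant is
absorbed in $\beta$. For $\alpha=a$, (\ref{blk}) gives $\beta(0)=\pm\beta^{-1}(0)$. So one of $\pm\beta$ is an
involution, and we get (S3). For $\alpha=1/a$, rescale $u$ so that $\beta=(A+Bu)/(1+u)$. Then (\ref{blk})
gives $A^3=B$ and $B^3=A$, and we get (S5).

It remains to treat one common point. We may take $\Sigma'=\{1,\infty\}$, with $\beta=1-u$ or $\beta=1/(1-u)$.
If $\beta=1-u$, then (\ref{blk}) for the block $(1,0)$ gives $\alpha=\lambda a^{\pm1}$ and
$1-1/\lambda=\alpha(0)$. So $\alpha=a$, and this is again (S3).

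If $\beta=1/(1-u)$, the block is $(1,\infty,0)$, with $\bar y_0=\infty$ and $\bar y_1=0$. The defect at the
row $1$ is one if $\alpha(1)=0$, and larger otherwise. The step $1$ cannot lower it, as $0\notin\Sigma'$, and
the step $2$ has defect at most one. So $\alpha(1)=0$ and $\alpha(0)=\infty$, that is,
$\alpha=\lambda(1-a)/a$. Then $\bar y_2=-1/\lambda$ must equal the kernel $1$, and we get (S9).

This completes the proof of (2)$\Rightarrow$(3).

\subsection{The symmetries}\label{s33}

We write $u_n$ for one row and $\hat u_n$ for the next. For (L) take $\dot u_0=u_1-u_0$ or
$\dot u_0=u_0\log(u_1/u_0)$. For (S1), by \cite[List 2, eq.~4]{gy12},
\[
\dot u_0=u_1u_0/u_{-1}-\lambda\,(u_1+u_0^2/u_{-1}).
\]
For a polynomial $P$ of degree at most two put
\[
[P;X,Y]=\frac{P(X)}{X-Y}-\frac12P'(X).
\]
This is skew in $X,Y$. It is M\"obius invariant if $P$ is transformed as a vector field.

\medskip\noindent{\bf Family (K).} The following twisted form of the formula of \cite{ttx,x09} is a symmetry:
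\begin{equation}\label{gK}
g_{n,m}=\kappa^{-2(n+m)}\,[\,h(u_{n,m},\cdot)\,;\,u_{n+1,m},\,\tau u_{n-1,m}].
\end{equation}
Indeed, (K) implies $h=\kappa^2\hat h$ and $j(a)^2h(b,\tau a)=\kappa^2h(a,b)$. So on the square at the origin
\begin{align*}
g_{0,0}&=[h(a,\cdot);b,b'],& g_{1,0}&=-[h(\cdot,b);a,a'],\\
g_{0,1}&=[\hat h(d,\cdot);c,c'],& g_{1,1}&=-[\hat h(\cdot,c);d,d'],
\end{align*}
where $b'=\tau u_{-1}$, $c'=\tau\hat u_{-1}$, $a'=\tau^{-1}u_2$, $d'=\tau^{-1}\hat u_2$. By (K),
$Q(a,b',c',d)=Q(a',b,c,d')=0$. The first of these equations reads $Q_b/(c-c')+Q_c/(b-b')=Q_{bc}$. It gives
\[
2(Q_ag_{0,0}+Q_dg_{0,1})=Q_aQ_bQ_{cd}+Q_cQ_dQ_{ab}-Q_aQ_cQ_{bd}-Q_bQ_dQ_{ac}.
\]
The right side is unchanged under the exchange of subscripts $a\leftrightarrow b$, $c\leftrightarrow d$. So it
also equals $-2(Q_bg_{1,0}+Q_cg_{1,1})$, which proves (\ref{lin}).

\medskip\noindent{\bf Equation (S4).} For $\omega^2=-1$ it belongs to (K), with $\tau u=\omega/u$. Let now
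$\omega^2=i$, where $i^2=-1$. Put
\[
z_n=u_{n+1}\hat u_n,\qquad k_n=\frac{1+iz_n}{1+z_n},\qquad w_n=\frac{d\log k_n}{d\log z_n},\qquad
e_n=-\omega u_{n-1}u_{n+1},\qquad e^*=\frac{1-e}{1+e}.
\]
The equation gives $e_n=-z_n/k_{n-1}$ and $\hat e_n=-iz_{n-1}k_n$. We claim that
\begin{equation}\label{g4}
\dot u_n/u_n=G_n=(-1)^m(\Gamma_n^--\Gamma_n^+),\qquad
\Gamma_n^\pm=\frac{e_n+e^*_{n\pm1}}{e_n-e^*_{n\pm1}},
\end{equation}
is a symmetry. Eq.~(\ref{lin}) reads $\hat G_{n+1}-G_n=w_n(G_{n+1}+\hat G_n)$, so it is enough to prove
\begin{equation}\label{id}
w_n\hat\Gamma_n^--\Gamma_n^-=-w_n\Gamma_{n+1}^+-\hat\Gamma_{n+1}^+,\qquad
\Gamma_n^+-\hat\Gamma_{n+1}^-=w_n(\Gamma_{n+1}^-+\hat\Gamma_n^+).
\end{equation}

The map $\Phi_n(X)=-iz_n(1-ik_nX)/(1-k_nX)$ sends $e_{n+1}$ to $\hat e_{n+1}$. It also sends $e_n^*$ to
$\hat e_n^*$, as one checks at the three points $z_{n-1}=0$, $z_{n-1}=\infty$ and $e_n=1$. Any M\"obius map
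$\Phi$, with $w=d\log\Phi/d\log X$, satisfies
\[
w\,\frac{\Phi X+\Phi Y}{\Phi X-\Phi Y}-\frac{X+Y}{X-Y}=\frac{d\log w}{d\log X}.
\]
Apply this to $\Phi_{n-1}$ at $(e_n,e_{n-1}^*)$, and to $*\circ\Phi_{n+1}^{-1}\circ*$ at
$(\hat e_{n+1},\hat e_{n+2}^*)$. Both sides of the first identity in (\ref{id}) then equal
$d\log w_n/d\log z_n$.

For the second identity put $X=e_{n+1}$ and $Y=e_n^*$. Then $\Gamma_{n+1}^-=[2X;X,Y]$ and
$\Gamma_n^+=[1-X^2;X,Y]$. By M\"obius invariance, and omitting the index $n$, it reduces to
\[
1-X^2-2\Phi/\Phi'=w\,\big(2X+(1-\Phi^2)/\Phi'\big).
\]
Both sides equal $-\frac{i+z}{1+iz}+2iX-i\,\frac{1-z}{1+z}X^2$.

\medskip\noindent{\bf Equations (S2), (S3), (S5).} If $(a+c)(b+d)=1$, then $z=b+d$ solves (S2). If
$ac=\mu(bd)$ with $\mu$ an involution, or if (S4) holds, then $z=bd$ solves (S3) or (S5) respectively. Generic
initial data for $z$ arise in this way.

By (\ref{gK}) and (\ref{g4}), $\dot u$ in the first case, and $\dot u/u$ in the other two, depend only on
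\[
u_{n+1}-u_{n-1}=z_n-1/z_{n-1},\qquad u_{n+1}/u_{n-1}=z_n/\mu(z_{n-1}),\qquad
u_{n+1}u_{n-1}=z_n/\mu_\omega(z_{n-1})
\]
respectively. The same quantities on the next row are also functions of $z_{n-1},z_n$. So the symmetries
descend to $z$, with the same order.

\medskip\noindent{\bf Equations (S6)--(S9).} Put $\pi_n=u_{n-1}u_nu_{n+1}$. Adler \cite{adler} showed that
\begin{equation}\label{g6}
\dot u_0=\frac{u_0(\sigma-u_0)}{\pi_0-1}\left[\frac{(\sigma-u_1)(\sigma-u_{-1})(\pi_1-\pi_{-1})}
{(\pi_1-1)(\pi_{-1}-1)}-\sigma(u_1-u_{-1})\right]
\end{equation}
is a symmetry of (S6) for $\sigma\neq0$. His field and parameter are $\sigma^{1/2}u$ and $\sigma^{3/2}$. By
continuity this also holds for $\sigma=0$ (cf.~\cite{mx}), that is, for $abcd+a+c=0$.

Eq.~(S7) reduces to this equation by $u\to\zeta^{n+m-1/3}u$, and (S8) by $u_{n,m}\to1/u_{n,-m}$. Finally, on
its solutions $U=-abd=1+a/c$ solves (S9), with generic initial data. For $\sigma=0$ the ratio $\dot u/u$
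depends only on the $\pi_n$, and
\[
\pi_n=U_n(1-U_{n-1}),\qquad \hat\pi_n=-\frac{U_{n-1}}{(U_{n-1}-1)(U_n-1)} .
\]
So (\ref{g6}) descends to a symmetry of (S9) of order two.

\subsection{An equation with symmetries of order three}\label{s34}

For (S10) put
\[
u_n=\frac{\psi_n}{\psi_{n+1}},\qquad \psi_n=z_{n+1}-z_n,\qquad S_n=z_{n+3}-z_n,\qquad t_n=z_{n+4}-z_n .
\]
We use the Schwarzian Bogoyavlensky lattice \cite{pn,adler16}
\begin{equation}\label{SB}
\dot z_n=\frac{S_{n-3}S_{n-2}S_{n-1}S_n}{t_{n-3}\,t_{n-2}\,t_{n-1}} .
\end{equation}
It induces a rational flow $\dot u_0=g(u_{-3},\dots,u_3)$ which depends on $u_3$. Closely related third order
flows, with Miura maps to the lattice (\ref{mB}) below, were found by Xenitidis \cite{x19} in his study of
consistent systems. We therefore claim no priority for the flow itself.

\begin{The}\label{t3}
The flow induced by (\ref{SB}) is a symmetry of (S10). Every positive right order of a symmetry of (S10) is a
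multiple of three, and (S10) has no generalized symmetry with $L\le2$.
\end{The}

\begin{proof}
\emph{Existence.} Let $v_n=S_n/t_n$ and $P_n=v_{n-1}v_{n-2}v_{n-3}$. Then $\dot z_n=S_nP_n$. Using
$S_3-v_3S_4=v_3\psi_3$ we get
\begin{equation}\label{mB}
\dot v_0=v_0(1-v_0)(P_4-P_0).
\end{equation}
The variable $v'_n=S_{n+1}/t_n$ obeys the same equation; here one uses $\dot z_n=S_{n-3}P'_n$ and
$S_{-2}-v'_{-3}S_{-3}=v'_{-3}\psi_0$.

Let $Q^{(n)}$ be the left side of (S10) on the $n$-th square. Then
\[
\Omega_n:=\psi_{n+2}\hat\psi_{n+2}Q^{(n)}=\sum_{n\le j\le i\le n+2}\psi_i\hat\psi_j,\qquad
\Omega_{n+1}-\Omega_n=t_n\hat t_n(\hat v'_n-v_n).
\]
On solutions $\hat v'=v$, so (\ref{mB}) gives $\dot\Omega_{n+1}=\dot\Omega_n$. Thus $F_n=\dot Q^{(n-2)}$
satisfies $F_{n+1}=u_n\hat u_nF_n$.

Iterating in both directions shows that $F_0$ depends only on the column $0$. So $F(b,c)=ad\,F(a,d)$ on $Q=0$.
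Then $F$ is constant along each curve of the two-parameter family $1/c=-(1+d+ad)b-1-d$. Hence $F$ is constant,
and the constant is zero.

\emph{Distant rows are independent.} Take a solution with $\hat\psi_n=\psi_n=\psi_{n+3}$, where
$(\psi_0,\psi_1,\psi_2)$ is generic on the irreducible conic $\Omega_0=0$. Put $S=\psi_0+\psi_1+\psi_2$. On
this solution
\[
f_n:=-Q_b/Q_c=-S/\psi_{n+2},\qquad l_n:=-Q_a/Q_d=-\psi_n/S,
\]
and $l_i\ne f_j$ for all $i,j$. Consider a solution of the linearized equation vanishing on the row $0$. The
generating series $W_n(\xi)$ of its columns satisfy
\[
(1-f_n\xi)\,W_{n+1}=-(Q_d/Q_c)\,(1-l_n\xi)\,W_n .
\]
So $W_n=R_nW_{n_0}$, where the rational function $R_n$ has exactly $n-n_0$ poles, counted with multiplicity.
The $R_n$ are thus linearly independent. Hence, for a fixed finite set of columns and large $M$, the values on
the row $M$ can be prescribed arbitrarily. So on these columns the rows $0$ and $M$ are algebraically
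independent.

\emph{The order.} Put $p_n=1+u_{n+1}+u_nu_{n+1}$ and $\Delta_n=1+u_{n+2}p_n$. On any solution, the equation
and the relation $\hat v'=v$ give
\[
f_n=-\hat u_{n+1}\hat p_n/u_{n+1},\qquad \hat p_{n+1}=\hat u_n\hat u_{n+1}\hat u_{n+2}\,u_{n+2}\,p_n,\qquad
\hat\Delta_n=\hat u_n\hat u_{n+1}\hat u_{n+2}\,\Delta_n .
\]
Write $A\sim B$ if $A/B=\rho_{m+1}/\rho_m$ for all $m$, with $\rho_m$ a function of the row $m$ in a fixed
finite set of columns. Then $f_n\sim p_n$, $\ u_nu_{n+1}u_{n+2}\sim1$ and $p_{n+1}/p_n\sim u_{n+2}$.

For a symmetry of right order $N\ge1$, the row functions $r_m$ of Theorem \ref{t1} satisfy
$r_{m+1}/r_m=f_{-N}/f_0$. So a product of $N$ consecutive $u_n$ is $\sim1$. If $3\nmid N$, it follows that a
single one, say $u_0$, is $\sim1$. By Proposition \ref{p1}, and taking norms, for every $M$ there are rational
row functions and an integer $l\ge1$ with
\[
\rho_M/\rho_0=\prod_{m=0}^{M-1}u_{0,m}^{\,l}.
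\]
With $T$ the shift in $n$, the function $\rho\cdot T\rho\cdot T^2\rho\cdot(u_0u_1u_2/\Delta_0)^l$ then takes
equal values on the rows $0$ and $M$. For large $M$ it must be constant. Looking at the extreme variables, we
see that $\rho_0$ depends on $u_0$ alone. But $\Delta_0^l$ is not a product of functions of one variable. So
$3\mid N$.

Finally, (S10) is invariant under $n\leftrightarrow m$, and under the reversal combined with $u\to1/u$. So the
same holds for the other three orders of a symmetry.
\end{proof}

This completes the proof of Theorem \ref{t2}, and shows that its bound $L\le3$ is sharp.

\subsection{A concrete example}

We return to eq.~(\ref{LY}), which coincides with its reversal. Its matrix $M$ has determinant $-2\delta$.

If $\delta\neq0$, we are in the first case of Section \ref{s31} with $\tau=\mathrm{id}$. Then (\ref{FF})
requires $M=\pm M^T$. This fails, because the coefficients of $ac(b+d)$ and $bd(a+c)$ are $1$ and $2$.

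If $\delta=0$, the equation has rank two:
\[
\frac{ac+\alpha}{a+c}=-2\,\frac{bd+\beta/2}{b+d}.
\]
The left side degenerates at $a^2=\alpha$, where its values are $\pm\sqrt\alpha$. The right side degenerates at
$d^2=\beta/2$, where its values are $\pm\sqrt{2\beta}$. If $\alpha\ne2\beta$, we are in Case 0, and (R1)
requires $\alpha=\beta/2$.

So eq.~(\ref{LY}) has a generalized symmetry of some order, autonomous or not, if and only if
\[
\delta=0\qquad\text{and}\qquad(\alpha-2\beta)(\beta-2\alpha)=0 .
\]
Indeed, these are the two cases whose symmetries are given in \cite{ly10}, together with the case
$\alpha=\beta=0$, which is linear in $1/u$. All other equations of the family have no generalized symmetry at
all, although they come from the $A_3$ multiple scale test.

\begin{thebibliography}{99}
\bibitem{adler} V.E. Adler, On a discrete analog of the Tzitzeica equation, arXiv:1103.5139.
\bibitem{adler16} V.E. Adler, Integrable M\"obius invariant evolutionary lattices of second order,
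arXiv:1605.00018.
\bibitem{abs} V.E. Adler, A.I. Bobenko and Yu.B. Suris, Classification of integrable equations on quad-graphs.
The consistency approach, Commun. Math. Phys. {\bf 233} (2003) 513.
\bibitem{abs1} V.E. Adler, A.I. Bobenko and Yu.B. Suris, Discrete nonlinear hyperbolic equations.
Classification of integrable cases, Funct. Anal. Appl. {\bf 43} (2009) 3.
\bibitem{ggy} R.N. Garifullin, G. Gubbiotti and R.I. Yamilov, Integrable discrete autonomous quad-equations
admitting, as generalized symmetries, known five-point differential-difference equations, arXiv:1810.11184.
\bibitem{ggh} R.N. Garifullin, E.V. Gudkova and I.T. Habibullin, Method for searching higher symmetries for
quad-graph equations, J. Phys. A {\bf 44} (2011) 325202.
\bibitem{gy12} R.N. Garifullin and R.I. Yamilov, Generalized symmetry classification of discrete equations of
a class depending on twelve parameters, J. Phys. A {\bf 45} (2012) 345205.
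\bibitem{gy19} R.N. Garifullin and R.I. Yamilov, An unusual series of autonomous discrete integrable equations
on a square lattice, Theor. Math. Phys. {\bf 200} (2019) 966.
\bibitem{grp} B. Grammaticos, A. Ramani and V. Papageorgiou, Do integrable mappings have the Painlev\'e
property?, Phys. Rev. Lett. {\bf 67} (1991) 1825.
\bibitem{hv} J. Hietarinta and C. Viallet, Searching for integrable lattice maps using factorization,
arXiv:0705.1903.
\bibitem{ly09} D. Levi and R.I. Yamilov, The generalized symmetry method for discrete equations,
arXiv:0902.4421.
\bibitem{ly10} D. Levi and R.I. Yamilov, Integrability test for discrete equations via generalized symmetries,
arXiv:1010.3400.
\bibitem{ly11} D. Levi and R.I. Yamilov, Generalized symmetry integrability test for discrete equations on the
square lattice, J. Phys. A {\bf 44} (2011) 145207.
\bibitem{mx} A.V. Mikhailov and P. Xenitidis, Second order integrability conditions for difference equations.
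An integrable equation, arXiv:1305.4347.
\bibitem{pn} V.G. Papageorgiou and F.W. Nijhoff, On some integrable discrete-time systems associated with the
Bogoyavlensky lattices, Physica A {\bf 228} (1996) 172.
\bibitem{shl} C. Scimiterna, M. Hay and D. Levi, On the integrability of a new lattice equation found by
multiple scale analysis, arXiv:1401.5691.
\bibitem{ttx} A. Tongas, D. Tsoubelis and P. Xenitidis, Affine linear and $D_4$ symmetric lattice equations:
symmetry analysis and reductions, arXiv:0707.3730.
\bibitem{x09} P. Xenitidis, Integrability and symmetries of difference equations: the Adler--Bobenko--Suris
case, arXiv:0902.3954.
\bibitem{x19} P. Xenitidis, On consistent systems of difference equations, arXiv:1906.03898.
\end{thebibliography}

\end{document}
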